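\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\size}[1]{\lVert #1\rVert}

\begin{document}
\title{Capacitated $k$-Center and $k$-Supplier\\ within Three Times the Optimal Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{uniform capacitated $k$-center problem} we must open $k$ centers in a metric space and assign at most $L$ points to each, minimizing the largest distance from a point to its center. The best published approximation factors are those of Khuller and Sussmann from the 1990s: $6$ in general, and $5$ for \emph{soft} capacities, where centers may share a location. In the more general \emph{$k$-supplier} problem the centers must come from a given set of locations. There, no factor below $3$ is possible even without capacities, unless $\mathrm{P}=\mathrm{NP}$.

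We show that an arbitrarily small amount of slack is enough to reach the factor $3$. For $k$-supplier with uniform soft capacities and every fixed $\eps>0$, we give
\begin{itemize}[noitemsep,topsep=2pt]
\item a polynomial time $3$-approximation with $k$ centers and loads at most $\ceil{(1+\eps)L}$, and
\item a polynomial time $3$-approximation with $(1+\eps)k$ centers and loads at most $L$.
\end{itemize}
The factor $3$ is optimal in both statements. For $k$-center, both results also hold with \emph{hard} capacities, at the price of one more point per center. The natural LP relaxation cannot give these guarantees. We round a stronger relaxation, using an exchange property of minimum covers and separators built from paths.
\end{abstract}

\section{Introduction}

Without capacities, the basic bottleneck clustering problems are well understood. The $k$-center problem has a $2$-approximation, the $k$-supplier problem has a $3$-approximation, and improving either factor is NP-hard~\cite{HS85,HS86}. Much less is known once the clusters have bounded size, even when the bound is the same for all of them.

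\begin{definition}[Uniform Capacitated $k$-Supplier and $k$-Center]
The input is a metric space $(F\cup C,d)$ on $n$ points, where $F$ is the set of facilities and $C$ is the set of clients, together with positive integers $k$ and $L$. A solution opens at most $k$ centers at facilities and assigns every client to a center, with at most $L$ clients per center. Its \emph{radius} is the largest distance between a client and its center, and $\opt$ denotes the least possible radius. Capacities are \emph{soft} if several centers may be opened at one facility, and \emph{hard} otherwise. The $k$-center problem is the case $F=C$.
\end{definition}

Bar-Ilan, Kortsarz and Peleg~\cite{BKP93} introduced capacitated $k$-center and gave a $10$-approximation. Khuller and Sussmann~\cite{KS00} improved this to $6$ for hard capacities and $5$ for soft capacities. Later work moved to more general models: capacities that depend on the location~\cite{CHK12,ABCGMS15}, and the \emph{heterogeneous} problem of Chakrabarty, Krishnaswamy and Kumar~\cite{CKK17}, in which a list of different capacities has to be placed. The heterogeneous problem admits no approximation unless capacities may be exceeded, so~\cite{CKK17} studies the trade-off between the radius and the violation.

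\begin{definition}[$(a,b)$-Approximation~\cite{CKK17}]
An $(a,b)$-approximation algorithm opens at most $k$ centers, achieves radius at most $a\cdot\opt$, and assigns at most $\ceil{bL}$ clients to each center.
\end{definition}

The most useful end of this trade-off is $b=1+\eps$. To our knowledge, the best value of $a$ there was open even for a single capacity, and no algorithm exploited the slack to beat the factors known for $b=1$. We determine this value for soft-capacitated $k$-supplier. It equals the lower bound that holds without any capacities.

\begin{remark}[The barrier at $3$~\cite{HS86}]\label{rem:hard}
Given a set cover instance, let the sets be facilities and the elements be clients, use the shortest path metric of the incidence graph, and put $L=|C|$. Every client--facility distance is $1$ or at least $3$, so a solution of radius below $3$ is a set cover. Set cover is NP-hard to approximate within any constant~\cite{DS14}. Hence no factor below $3$ is achievable for $k$-supplier unless $\mathrm{P}=\mathrm{NP}$, even with unbounded loads and $O(k)$ centers.
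\end{remark}

\subsection{Results}

Our main theorem matches this barrier.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, there is a deterministic polynomial time $(3,1+\eps)$-approximation algorithm for $k$-supplier with uniform soft capacities.
\end{theorem}

The slack can be put on the number of centers instead.

\begin{theorem}\label{thm:count}
For every integer $s\ge1$, there is a deterministic $n^{O(s)}$-time algorithm for $k$-supplier with uniform soft capacities that opens at most $(1+2/s)k$ centers, assigns at most $L$ clients to each, and has radius at most $3\cdot\opt$.
\end{theorem}

By Remark~\ref{rem:hard}, the factor $3$ is optimal in both theorems. For the original problem of~\cite{BKP93} we can also respect hard capacities.

\begin{theorem}\label{thm:center}
For every fixed $\eps>0$, there is a deterministic polynomial time algorithm for uniform capacitated $k$-center that opens at most $k$ centers at distinct points, assigns at most $\ceil{(1+\eps)L}+1$ points to each, and has radius at most $3\cdot\opt$. The same radius is achievable with $(1+\eps)k$ distinct centers and loads at most $L+1$.
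\end{theorem}

When $L\ge4/\eps$, running the first algorithm with $\eps/2$ gives loads at most $(1+\eps)L$.

\begin{remark}[What is not proved]
An et al.~\cite{ABCGMS15} ask whether stronger preprocessing or stronger relaxations can bring the factor for capacitated $k$-center down to $3$. Our theorems give a bicriteria answer for uniform capacities, and not a full answer. We do not obtain the factor $3$ with no slack at all. We do not handle hard capacities when $F\ne C$, or unequal capacities. For $k$-center, the best lower bound remains $2$. Finally, the exponent of the running time in Theorem~\ref{thm:main} is exponential in $\mathrm{poly}(1/\eps)$.
\end{remark}

\subsection{Outline of Techniques}

Guess $\opt$ and join each facility to the clients within that distance. An LP solution opens each facility $i$ to an extent $y_i$, which we call its \emph{mass}. Radius $3\cdot\opt$ lets us move mass only once, to a facility that shares a client with $i$. The earlier algorithms pass fractional remainders along a spanning tree. At a branching node they must combine the remainders of siblings, and siblings are too far apart for us. We use two structures that can be rounded with a single move.

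\medskip\noindent{\bf Blocks.}
Suppose a set $K$ of facilities has constant mass. By enumeration, we find a \emph{minimum} capacitated cover of the clients that depend on $K$ alone. Every part of a minimum cover is a minimum cover of its own clients. Once we add suitable valid inequalities to the LP, this fact becomes Hall's condition for giving each center of the cover one unit of adjacent mass. So $K$ is rounded at no loss. The unused mass, which we call the \emph{surplus}, pays for any demand that $K$ leaves behind. That demand sits only on clients that $K$ shares with the outside.

\medskip\noindent{\bf Chains.}
The facilities around any client have mass at least $1$. Along an induced path of clients, these facility sets can be laid out as overlapping intervals on a line. Every window of length $1$ lies inside two consecutive intervals, and a facility common to both can serve it. So a chain of any length costs at most one center more than its mass. This stays true after we add the demand left behind by blocks.

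\medskip\noindent{\bf Warm-up: Separators from Paths.}
An argument of Gy\'arf\'as~\cite{Gya87,BLMPTV19} shows that every connected graph has an induced path whose neighborhood is a balanced separator. We remove such chains until all remaining pieces have mass at most $s$. This takes at most $2k/s$ chains, which proves Theorem~\ref{thm:count}.

\medskip\noindent{\bf Paying for the Chains.}
To open only $k$ centers, we must recover the one center lost on each chain. Capacity $(1+\eps)L$ offers two savings. The demand left behind by blocks costs a $(1+\eps)$ factor less than their surplus, and a long chain can be cut into windows slightly longer than $1$. Our decomposition theorem (Theorem~\ref{thm:decomp}) ensures that every chain is long or comes with a large surplus. If a candidate chain has neither property, we find blocks next to it that can serve all their clients outright, remove those instead, and start again.

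\subsection{Related Work}

For location-dependent capacities, Cygan, Hajiaghayi and Khuller~\cite{CHK12} gave the first constant factor. An et al.~\cite{ABCGMS15} obtained $9$ for $k$-center and $11$ for $k$-supplier, and $6$ for $k$-center with capacities in $\{0,L\}$. Both papers shift LP mass along paths, and our chain rounding is a form of this idea. For uniform $k$-center on connected graphs, the natural LP has integrality gap at least $4$ with soft capacities and at least $5$ with hard ones~\cite{CHK12}. Khuller and Sussmann~\cite{KS00} also give bicriteria algorithms of radius $2\cdot\opt$ for soft capacities, but there the violation factors of $k$ and $L$ multiply to $2$. In time exponential in $k$, the factors $2$ for $k$-center and $3$ for $k$-supplier are achievable with soft capacities~\cite{GJ23}.

For heterogeneous soft capacities, \cite{CKK17} gives an $(O(\log n/\eps),1+\eps)$-approximation and an $(\tilde O(1/\eps),2+\eps)$-approximation. We follow its overall scheme: decompose an LP solution into parts that round directly and parts that need extra inequalities, and generate those inequalities by round-or-cut~\cite{CFLP00}. The parts in~\cite{CKK17} are limited by their diameter, and the radius grows with that diameter. Ours can have any diameter. Round-or-cut with $(1+\eps)$ violation has also been successful for capacitated $k$-median~\cite{Li15,BRU16,DL16,DL26}, with approximation factors that depend on $\eps$.

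\subsection{Roadmap}
Section~\ref{sec:prelim} describes the relaxation. Sections~\ref{sec:blocks} and~\ref{sec:chains} treat blocks and chains. Section~\ref{sec:count} combines them to prove Theorem~\ref{thm:count}. Section~\ref{sec:main} states the decomposition theorem and derives Theorems~\ref{thm:main} and~\ref{thm:center} from it. Section~\ref{sec:decomp} proves the decomposition theorem.

\section{Technical Preliminaries}\label{sec:prelim}

From now on $\opt$ is the optimum with soft capacities, which is at most the optimum with hard capacities. We try each client--facility distance $\tau$ in increasing order. For each, we either find a solution of radius $3\tau$ or conclude that $\tau<\opt$.

Let $G$ be the bipartite graph on disjoint copies of $F$ and $C$ that joins $i$ and $j$ when $d(i,j)\le\tau$, and let $\Gamma(\cdot)$ denote neighborhoods in $G$. We delete isolated facilities. An isolated client shows that $\tau<\opt$, so we assume there is none. Two facilities \emph{overlap} if they have a common neighbor. For $J\subseteq C$, a \emph{cover} of $J$ is a multiset of centers together with an assignment of $J$ to them along edges of $G$, with at most $L$ clients per center. Let $\rho(J)$ be the least number of centers in a cover of $J$.

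Our relaxation has an integer parameter $s\ge1$ and variables $y_i\ge0$ and $x_{ij}\ge0$, where $x_{ij}=0$ unless $ij$ is an edge of $G$. We call $y(K):=\sum_{i\in K}y_i$ the \emph{mass} of $K\subseteq F$.
\begin{alignat}{2}
&\forall j\in C, &\qquad& \textstyle\sum_{i\in F}x_{ij}=1 \tag{L1}\label{lp1}\\
&\forall i\in F, && \textstyle\sum_{j\in C}x_{ij}\le L\,y_i \tag{L2}\label{lp2}\\
&\forall i\in F,\ j\in C, && x_{ij}\le y_i \tag{L3}\label{lp3}\\
& && y(F)\le k \tag{L4}\label{lp4}\\
&\forall J\subseteq C, && y(\Gamma(J))\ge\min\{\rho(J),\,s+1\} \tag{L5}\label{lp5}
\end{alignat}
Every solution of radius $\tau$ satisfies these constraints. The first four form the natural LP, which is too weak for our purpose.

\begin{remark}[Integrality Gap of the Natural LP]
Let $q$ and $L$ be large and even. Take $q$ groups of $3L/2$ clients, and one more client $j_0$. For each group $g$, a facility $a_g$ is adjacent to the whole group, and a facility $b_g$ is adjacent to $j_0$ and to one client of the group. This graph is connected, and \eqref{lp1}--\eqref{lp4} are feasible for $k=3q/2+1$: put $y_{a_g}=3/2$ and $y_{b_1}=1$. However, $3L/2-1$ clients of group $g$ are at distance at least $5$ from every facility other than $a_g$ and $b_g$. So radius below $5$ needs $2q$ centers, even with capacity $1.4L$.
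\end{remark}

We do not separate \eqref{lp5} in general, and use round-or-cut instead. Given $(x,y)$ satisfying \eqref{lp1}--\eqref{lp4}, our rounding procedures run in time $n^{O(s)}$ and either produce the desired solution or find a violated constraint \eqref{lp5}. We use them as the separation oracle of the ellipsoid method. After polynomially many calls, either one of them has produced a solution, or the LP is infeasible and $\tau<\opt$. For the rest of the paper we fix $(x,y)$ satisfying \eqref{lp1}--\eqref{lp4}, and we stop as soon as a violated constraint is found.

A \emph{demand} is a vector $h\in\mathbb{R}_{\ge0}^C$, and its \emph{size} is $\size{h}:=\frac1L\sum_jh_j$. For $W\subseteq C$, we write $\one_W$ for the indicator vector of $W$, and $h|_W$ for $h$ with the coordinates outside $W$ set to zero. Let $x_i:=(x_{ij})_{j\in C}$ and $x_K:=\sum_{i\in K}x_i$. Then $x_F=\one_C$ and $\size{x_K}\le y(K)$.

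The next definition lets us treat soft and hard capacities together.

\begin{definition}[Plans]
A \emph{plan} $A$ is a collection of centers located at facilities. Each center is \emph{primary} or \emph{secondary}, and the primary centers have distinct locations. A primary center at $i$ may serve $\Gamma(i')$ for every $i'$ that overlaps $i$. A secondary center at $i$ may serve only $\Gamma(i)$. The plan \emph{serves $h$ with load $\lambda$} if $h$ is a sum of demands of size at most $\lambda$, one for each center, each supported on clients that its center may serve.
\end{definition}

A plan that serves $h$ also serves every demand $h'\le h$. The union of plans located in disjoint sets of facilities is a plan.

\begin{claim}\label{clm:plan}
A plan $A$ that serves $\one_C$ with load $\lambda$ yields a soft-capacity solution with at most $|A|$ centers, radius at most $3\tau$, and at most $\ceil{\lambda L}$ clients per center. If $F=C$, the centers can be put at distinct points, with at most $\ceil{\lambda L}+1$ clients each.
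\end{claim}
\begin{proof}
The first statement follows from the triangle inequality and the integrality of flows. Now let $F=C$. Reassign each point that hosts a primary center to that center. Close every secondary center that has no client left, and move each remaining secondary center onto one of its own clients. Its other clients are then within distance $2\tau$. The new locations are distinct, because the client sets are disjoint, and none of them hosts a primary center.
\end{proof}

We often use the fractional form of Hall's theorem: given amounts on one side of a bipartite graph can be sent to the other side, within given capacities, if and only if every subset has total amount at most the total capacity of its neighborhood.

\section{Rounding Blocks via Minimum Covers}\label{sec:blocks}

For $K\subseteq F$, let $J(K):=\{j\in C:\Gamma(j)\subseteq K\}$ be the clients that depend on $K$ alone. Let $K^\circ:=\Gamma(J(K))\subseteq K$. Note that $x_K$ equals $1$ on $J(K)$.

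\begin{lemma}[Block Lemma]\label{lem:block}
Let $0\le\eps\le1$, and let $K\subseteq F$ satisfy $y(K^\circ)\le s$. In time $n^{O(s)}$ we can find either a violated constraint \eqref{lp5}, or a plan $A_K$ located in $K^\circ$ with $|A_K|\le y(K^\circ)$ such that the following hold. Here $\sigma_K:=y(K)-|A_K|$ is the \emph{surplus} of $K$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Every facility of $K^\circ$ overlaps the location of a primary center of $A_K$.
\item $A_K$ serves $x_K-r_K$ with load $1+\eps$, for a demand $r_K\le x_K$ that vanishes on $J(K)$ and has $\size{r_K}\le\sigma_K$.
\item If $\eps>0$, then $A_K$ serves $x_{K\setminus D}$ with load $1+2\eps$, for a set $D\subseteq K$ with $y(D)\le4\sigma_K/\eps^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $J=J(K)$ and $\rho=\rho(J)$. If $J=\emptyset$, take the empty plan, $r_K=x_K$ and $D=K$. Otherwise, try all multisets of at most $s$ facilities. If none covers $J$, then \eqref{lp5} is violated for $J$. So we may assume that we have a minimum cover of $J$, with centers $1,\dots,\rho$ and client sets $J_1,\dots,J_\rho$, where $\rho\le s$.

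\medskip\noindent{\bf Step 1: Matching the cover to the LP.}
For $S\subseteq\{1,\dots,\rho\}$, let $J_S=\bigcup_{a\in S}J_a$. We have $\rho(J_S)=|S|$, since a smaller cover of $J_S$ could replace the centers in $S$. We check \eqref{lp5} for these $2^\rho$ sets, and may assume that $y(\Gamma(J_S))\ge|S|$ for all $S$. In particular $\rho\le y(K^\circ)$. By Hall's theorem, there are numbers $f_{ai}\ge0$, positive only if $i\in\Gamma(J_a)$, such that
\[
\textstyle\sum_if_{ai}=1\quad\text{for all }a,\qquad\qquad\sum_af_{ai}\le y_i\quad\text{for all }i.
\]
If $f_{ai}>0$, then the location of $a$ overlaps $i$. Give center $a$ the demand $\sum_{i:f_{ai}>0}(f_{ai}/y_i)\,x_i$, which has size at most $1$. The part of $x_K$ that no center receives has size at most $y(K)-\rho$.

\medskip\noindent{\bf Step 2: Serving all of $J$.}
Let $V$ be the set of locations of the cover. For $v\in V$, let $m_v$ be the number of centers at $v$, and let $O_v\subseteq J$ be the set of their clients. Consider families of demands $(h_v)_{v\in V}$ such that $h_v$ is supported on clients that a primary center at $v$ may serve, $\size{h_v}\le m_v$, and $\sum_vh_v\le x_K$. These are the flows of a bipartite network. By Step 1, a maximum flow satisfies
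\begin{equation}\label{eq:maxflow}
\textstyle\sum_v\size{h_v}\ \ge\ \size{x_K}-(y(K)-\rho).
\end{equation}
The family $h_v=\one_{O_v}$ is a flow that serves $J$ fully, and an augmenting path never reduces the service of a client. So some maximum flow serves $J$ fully.

Call $h_v|_{O_v}$ the \emph{own} demand of $v$, and the rest of $h_v$ its \emph{foreign} demand. Among the maximum flows that serve $J$ fully, choose one with the largest total own demand. Draw an arc from $v$ to $u\ne v$ if $v$ serves part of $O_u$. This digraph is acyclic. Indeed, on a cycle each location could hand the same small amount back to the next one, which preserves all loads and increases the own demand.

\medskip\noindent{\bf Step 3: One primary center per location.}
We now reduce the foreign demand of every location to size at most $1$. Let $e_v=m_v-\size{h_v}$ be the capacity of $v$ that is unused after Step 2. Process the locations in topological order, so that $v$ precedes $u$ whenever there is an arc from $v$ to $u$.

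When $v$ is processed, let $\ell_v$ and $g_v$ be the current sizes of its own and foreign demand. Put $t_v=\max\{1,\ceil{\ell_v}\}$. Since $\ell_v\le|O_v|/L\le m_v$, we have $t_v\le m_v$. Location $v$ keeps a part of its foreign demand of size $\min\{g_v,\,t_v-\ell_v\}\le1$ and releases the rest. Released demand on $O_u$ goes to $u$, which is processed later. Released demand outside $J$ becomes unserved. Thus $J$ stays fully served.

Before $v$ is processed, its own demand can only grow and its foreign demand does not change. So the unused part of the new capacity $t_v$ is either $0$ or $t_v-\ell_v-g_v\le e_v$. Hence the demand served at the end has size at least $\sum_v(t_v-e_v)$. By \eqref{eq:maxflow} and $\sum_vm_v=\rho$, the unserved part $r_K$ of $x_K$ has size at most $y(K)-\sum_vt_v$.

The plan $A_K$ opens $n_v:=\ceil{t_v/(1+\eps)}$ centers at each $v\in V$, exactly one of which is primary. The primary center takes the foreign demand, and the own demand fills the remaining room. Since $1\le n_v\le t_v\le m_v$, we get $|A_K|\le\rho\le y(K^\circ)$ and (b). Every facility of $K^\circ$ is adjacent to a client of some $O_v$, which gives (a).

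\medskip\noindent{\bf Step 4: Proof of (c).}
For $W\subseteq C$, let $A(W)$ be the set of centers of $A_K$ that may serve some client of $W$. By a minimum cut computation, find $W$ maximizing
\[
\size{x_K|_W}-(1+2\eps)\,|A(W)|.
\]
The maximum is nonnegative, while (b) gives $\size{x_K|_W}\le(1+\eps)|A(W)|+\sigma_K$. Therefore $|A(W)|\le\sigma_K/\eps$. For $W'\subseteq C\setminus W$, comparing $W\cup W'$ with $W$ gives $\size{x_K|_{W'}}\le(1+2\eps)|A(W')|$. By Hall's theorem, $A_K$ serves $x_K|_{C\setminus W}$ with load $1+2\eps$. Put $D=K\cap\Gamma(W)$, so that $x_{K\setminus D}\le x_K|_{C\setminus W}$.

It remains to bound $y(D)$. Let $V'\subseteq V$ be the locations whose primary center lies in $A(W)$. If $i\in D$ and $f_{ai}>0$, then the location of $a$ overlaps $i$, and so it lies in $V'$. Hence $y(D)\le(y(K)-\rho)+\sum_{v\in V'}m_v$. From $n_v\le m_v/(1+\eps)+1$ we get $m_v\le\frac2\eps(m_v-n_v+1)$. Also $\sigma_K=(y(K)-\rho)+\sum_{v\in V}(m_v-n_v)$, and all these terms are nonnegative. We conclude that
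\[
y(D)\ \le\ \frac2\eps\,(\sigma_K+|V'|)\ \le\ \frac2\eps\Big(\sigma_K+\frac{\sigma_K}{\eps}\Big)\ \le\ \frac{4\sigma_K}{\eps^2}.\qedhere
\]
\end{proof}

\section{Chains}\label{sec:chains}

In this section $\delta\in[0,1/2]$ is a parameter.

\begin{definition}[Chains]
A \emph{chain} is a sequence $Q_1,\dots,Q_t$ of sets of facilities such that
\begin{enumerate}[label=(\roman*),noitemsep]
\item for each $p$, some client is adjacent to all facilities of $Q_p$;
\item $Q_p\cap Q_q\ne\emptyset$ if and only if $|p-q|\le1$; and
\item $y(Q_p)\ge1-\delta$ for each $p$.
\end{enumerate}
We also refer to the union $Q=\bigcup_pQ_p$ as the chain.
\end{definition}

\subsection{Rounding a Chain}

\begin{lemma}[Chain Lemma]\label{lem:chain}
Let $Q$ be a chain. Suppose each $i\in Q$ has a length $z_i\ge0$ and a demand $h_i$ supported on $\Gamma(i)$, where $\size{h_i}\le\lambda z_i$ for all $i$ and $z(Q_p)\ge1$ for all $p$. In polynomial time we can find plans located in $Q$ as follows.
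\begin{enumerate}[label=(\alph*),noitemsep]
\item A plan with $\ceil{z(Q)}$ centers that serves $\sum_ih_i$ with load $\lambda$.
\item For any $\eta\in(0,1)$, a plan with at most $z(Q)/(1+\eta)+2$ centers that serves $\sum_i(1-\theta_i)h_i$ with load $(1+\eta)\lambda$, where $\theta_i\in[0,1]$ and $\sum_i\theta_iz_i\le2\eta^2z(Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
List first the facilities that lie only in $Q_1$, then those of $Q_1\cap Q_2$, then those that lie only in $Q_2$, and so on. In this order, give each facility $i$ a segment of $[0,z(Q)]$ of length $z_i$, possibly a single point, and spread $h_i$ evenly over it. The facilities of $Q_p$ are consecutive and fill an interval $[a_p,b_p]$ of length at least $1$. We have $a_p\le a_{p+1}\le b_p$, and the segments of $Q_p\cap Q_{p+1}$ lie in $[a_{p+1},b_p]$.

A \emph{window} is an interval $[\alpha,\beta]\subseteq[0,z(Q)]$ with $\alpha<\beta$. It carries demand of size at most $\lambda(\beta-\alpha)$. Call it \emph{good} if no $[a_p,b_p]$ is contained in $(\alpha,\beta)$. Every window of length at most $1$ is good.

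We claim that any family of good windows with disjoint interiors is served by a plan with one center per window. Let $[\alpha,\beta]$ be one of the windows. If no segment has its right endpoint in $(\alpha,\beta)$, then the window lies in the segment of one facility, and we open a secondary center there. Otherwise, let $p$ be the largest index with $a_p\le\alpha$.
\begin{itemize}
\item Suppose $\beta\le b_p$. Then all demand in the window comes from $Q_p$. Open a primary center at a facility whose segment has its right endpoint in $(\alpha,\beta)$. This facility lies in $Q_p$, so it overlaps every facility of $Q_p$.
\item Suppose $\beta>b_p$. Then $p<t$ and $\alpha<a_{p+1}\le b_p<\beta$. As the window is good, $\beta\le b_{p+1}$. So all its demand comes from $Q_p\cup Q_{p+1}$. Open a primary center at any facility of $Q_p\cap Q_{p+1}$. It overlaps every facility of $Q_p\cup Q_{p+1}$, and its segment lies in $(\alpha,\beta)$.
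\end{itemize}
In both cases, the segment of the chosen facility has its right endpoint in the interior of the window. So the primary centers have distinct locations, and the claim follows.

For (a), cut $[0,z(Q)]$ at the integers.

For (b), cut it at the points of $u+(1+\eta)\mathbb{Z}$, where $u$ is uniform in $[0,1+\eta)$. This gives at most $z(Q)/(1+\eta)+2$ windows. A window that is not good contains some $[a_p,b_p]$ with no cut point in it. For each $p$, this event has probability at most $\eta$. The sets $Q_1,Q_3,\dots$ are disjoint, so $t\le2z(Q)$. Hence for some $u$, at most $2\eta\,z(Q)$ windows are not good. We can find such a $u$ by trying $O(t)$ values. Shrink each of these windows to length $1$, which discards length at most $\eta$ from each. Let $\theta_i$ be the discarded fraction of the segment of $i$, with $\theta_i=0$ if $z_i=0$.
\end{proof}

\subsection{Growing a Chain}\label{sec:grow}

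Our algorithms maintain a set $U\subseteq F$ of \emph{live} facilities, which starts as $F$ and shrinks. A client $j$ is \emph{free} if $\Gamma(j)\subseteq U$. For $R\subseteq U$, a free client $j$ is \emph{$R$-fresh} if $\sum_{i\in R}x_{ij}\le\delta$. Join two facilities of $U\setminus R$ if they have a common $R$-fresh neighbor, and call the connected components of this graph the \emph{$R$-components}. We call the $\emptyset$-components simply \emph{components}. Three facts follow directly from these definitions.
\begin{enumerate}[label=(F\arabic*),noitemsep,leftmargin=3em]
\item If $R\subseteq R'$, then every $R'$-component lies inside an $R$-component.
\item A free client with no neighbor in $R$ is $R$-fresh, so all its neighbors lie in one $R$-component.
\item A component $T$ either has a free neighbor and satisfies $T^\circ=T$, or has no free neighbor and satisfies $T^\circ=\emptyset$.
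\end{enumerate}

\begin{definition}[Descents]
Let $j_1,\dots,j_t$ be free clients. Put $R_p=\Gamma(\{j_1,\dots,j_p\})$, with $R_0=R_{-1}=\emptyset$. A sequence $T_0,j_1,T_1,j_2,\dots,T_{t-1},j_t$ is a \emph{descent} if
\begin{itemize}[noitemsep]
\item each $T_p$ is an $R_p$-component, and $T_0\supsetneq T_1\supsetneq\dots\supsetneq T_{t-1}$;
\item each $j_p$ has a neighbor in $T_{p-1}$; and
\item the sets $Q_p:=\Gamma(j_p)\setminus R_{p-2}$, for $1\le p\le t$, form a chain.
\end{itemize}
The union of this chain is $R_t$, and $R_t\subseteq T_0$.
\end{definition}

Any component $T_0$ and any free neighbor $j_1$ of it form a descent, because $y(\Gamma(j_1))\ge1$ by \eqref{lp1} and \eqref{lp3}. The next lemma is our version of the Gy\'arf\'as path argument. It says that a descent can be continued into whichever piece we choose.

\begin{lemma}\label{lem:descent}
Let $T_0,j_1,\dots,T_{t-1},j_t$ be a descent, and let $T_t\subseteq T_{t-1}$ be an $R_t$-component. In polynomial time we can find a client $j_{t+1}$ such that $T_0,j_1,\dots,T_t,j_{t+1}$ is a descent.
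\end{lemma}
\begin{proof}
Since $\Gamma(j_t)$ meets $T_{t-1}$, the set $T_t$ is a proper subset of $T_{t-1}$. As $T_{t-1}$ is an $R_{t-1}$-component, some $R_{t-1}$-fresh client $j$ has a neighbor in $T_t$ and a neighbor $i\in T_{t-1}\setminus T_t$. Put $j_{t+1}=j$, so that $Q_{t+1}=\Gamma(j)\setminus R_{t-1}$. This set is disjoint from $Q_1,\dots,Q_{t-1}$. By \eqref{lp1}, \eqref{lp3} and freshness, its mass is at least $1-\delta$.

It remains to show that $Q_{t+1}$ meets $Q_t$. It suffices to find a neighbor of $j$ in $R_t\setminus R_{t-1}$. If $i\in R_t$, then $i$ is such a neighbor. Otherwise $j$ has neighbors in two different $R_t$-components, so it is not $R_t$-fresh. Since it is $R_{t-1}$-fresh, we have $x_{i'j}>0$ for some $i'\in R_t\setminus R_{t-1}$.
\end{proof}

\section{Few Extra Centers via Separators: Proof of Theorem~\ref{thm:count}}\label{sec:count}

We first describe how blocks and chains fit together. The following definition and lemma serve both of our algorithms.

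\begin{definition}[Decompositions]\label{def:decomp}
A \emph{decomposition} with parameters $\eps\in[0,1]$ and $\delta\in[0,1/2]$ is a partition of $F$ into chains, \emph{blocks}, and a \emph{settled set} $S$, together with a set $C_S$ of \emph{settled clients}, such that:
\begin{enumerate}[label=(D\arabic*),noitemsep,leftmargin=3em]
\item Each block $K$ comes with a plan $A_K$ as in Lemma~\ref{lem:block}.
\item For each block $K$, every client of $\Gamma(K)\setminus J(K)$ is settled or has a neighbor in a chain.
\item There is a plan $A_S$ located in $S$, with $|A_S|\le y(S)$, that serves the coordinatewise maximum of $x_S$ and $\one_{C_S}$ with load $1+3\eps$.
\end{enumerate}
We write $N$ for the number of chains, $Y$ for their total mass, and $\sigma=\sum_K\sigma_K$ for the total surplus of the blocks.
\end{definition}

\begin{lemma}\label{lem:push}
Given a decomposition, we can find a plan that serves $\one_C$ with load $1+3\eps$ and has at most $k+N+2\delta Y-\eps\sigma/2$ centers.
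\end{lemma}
\begin{proof}
Use $A_S$, and use each $A_K$ as in Lemma~\ref{lem:block}(b). The settled clients are fully served by $A_S$, so we ignore the demands $r_K$ on them. By (D2), every other client in the support of some $r_K$ has a neighbor in a chain, and we pass its share of $r_K$ to that facility. Let $c_i$ be the total demand passed to facility $i$. Then $\sum_i\size{c_i}\le\sigma$. Apply Lemma~\ref{lem:chain}(a) to each chain with
\[
h_i=x_i+c_i,\qquad z_i=\frac{y_i}{1-\delta}+\frac{\size{c_i}}{1+\eps},\qquad\lambda=1+\eps.
\]
All clients are now fully served. The settled set and the blocks use at most $k-Y-\sigma$ centers. The chains use at most $N+\frac{Y}{1-\delta}+\frac{\sigma}{1+\eps}\le N+(1+2\delta)Y+(1-\eps/2)\sigma$.
\end{proof}

We build decompositions by removing sets from $U$ until it is empty. A removal is \emph{legal} if it is of one of three kinds:
\begin{itemize}[noitemsep]
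\item we remove a chain;
\item we remove as a block a set $K$ with $y(K^\circ)\le s$ whose free neighbors all lie in $J(K)$; or
\item we move a set into $S$ and add all its free neighbors to $C_S$.
\end{itemize}

\begin{claim}\label{clm:legal}
If all removals are legal, then (D2) holds.
\end{claim}
\begin{proof}
Let $K$ be a block and $j\in\Gamma(K)\setminus J(K)$. Then $j$ was no longer free when $K$ was removed. Consider the earlier removal at which $j$ ceased to be free. It did not remove a block, since that block would contain all neighbors of $j$. So it removed a chain adjacent to $j$, or it settled $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Put $\eps=\delta=0$ and $S=C_S=\emptyset$. While $U\ne\emptyset$, pick a component $T_0$. If $y(T_0^\circ)\le s$, remove $T_0$ as a block. This is legal by (F2).

Otherwise, by (F3), $y(T_0)>s$ and we can start a descent in $T_0$. Suppose the descent has $t$ clients and some $R_t$-component in $T_0$ has mass more than $y(T_0)/2$. We maintain $y(T_{t-1})>y(T_0)/2$, so by (F1) this $R_t$-component lies in $T_{t-1}$. Extend the descent into it by Lemma~\ref{lem:descent}. The sets $T_p$ shrink strictly, so eventually there is no such $R_t$-component. Then remove the chain $R_t$. By (F2), each new component inside $T_0$ has mass at most $y(T_0)/2$. The other components do not change.

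We claim that a component of mass $m>s$ gives rise to at most $2m/s-1$ chains over the whole run. This is clear if it is removed as a block. Otherwise, suppose that removing its first chain leaves $c$ components of mass more than $s$, with total mass $m'\le m$. By induction, the number of chains is at most $1+2m'/s-c$. If $c\ge2$, this is at most $2m/s-1$. If $c=1$, then $m'\le m/2$ and the bound is at most $m/s\le2m/s-1$. If $c=0$, the bound is $1\le2m/s-1$.

Thus $N\le2k/s$. Lemma~\ref{lem:push} gives a plan with load $1$ and at most $(1+2/s)k$ centers, and Claim~\ref{clm:plan} completes the proof.
\end{proof}

\section{No Extra Centers: Proofs of Theorems~\ref{thm:main} and~\ref{thm:center}}\label{sec:main}

Fix a rational $\eps\in(0,1/4]$. In this section and the next, we set
\[
M=\ceil{4000/\eps^7},\qquad\delta=1/M,\qquad s=M^{12M}.
\]
The following theorem, proved in Section~\ref{sec:decomp}, charges every chain to its own mass or to the surplus.

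\begin{theorem}[Decomposition Theorem]\label{thm:decomp}
In time $n^{O(s)}$ we can find either a violated constraint \eqref{lp5}, or a decomposition with parameters $\eps$ and $\delta$ such that
\[
N\ \le\ \delta Y+\eps\sigma/4 .
\]
\end{theorem}

If the surplus is large, Lemma~\ref{lem:push} finishes the proof. If it is small, we save centers by using longer windows, and discard a little of the LP solution along the way. The next lemma repairs the discarded part. It uses the standard clustering of~\cite{HS86}.

\begin{lemma}[Repair]\label{lem:repair}
Suppose a plan serves $\sum_{i\in F}(1-\theta_i)x_i$ with load $\lambda\ge1$, where $\theta_i\in[0,1]$. Let $\mu=\sum_i\theta_iy_i$. By adding at most $2\mu/\eps^2$ centers, we can obtain a plan that serves $\one_C$ with load $\lambda/(1-\eps)+\eps$.
\end{lemma}
\begin{proof}
Call a client $j$ \emph{bad} if $\sum_i\theta_ix_{ij}>\eps$. Each other client is served fully after we scale its assignment by a factor of at most $1/(1-\eps)$. Let $B$ be the set of bad clients. By \eqref{lp2}, $\size{\one_B}\le\mu/\eps$.

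Let $I\subseteq B$ be a maximal set of clients with pairwise disjoint neighborhoods. By \eqref{lp3}, every bad client $j$ has $\sum_{i\in\Gamma(j)}\theta_iy_i>\eps$, so $|I|\le\mu/\eps$. By maximality, every bad client has a neighbor in $\Gamma(I)$. Give the whole client to such a neighbor, and let $w_i$ be the size of the demand given to $i$.

If $w_i>\eps$, open $\ceil{w_i}\le w_i/\eps$ secondary centers at $i$. If $w_i\le\eps$ and $i$ already hosts a primary center, that center takes the demand. Finally, for each $j\in I$, pack the remaining facilities of $\Gamma(j)$ greedily into groups of total $w$-value at most $1$, so that every group but one has value more than $1-\eps\ge\eps$. Open a primary center at one member of each group. It overlaps all the other members and takes their demand. In total we add at most $|I|+\sum_iw_i/\eps\le2\mu/\eps^2$ centers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
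Take the decomposition of Theorem~\ref{thm:decomp}. We construct a plan with at most $k$ centers that serves $\one_C$ with load $1+7\eps$. The theorem then follows from Claim~\ref{clm:plan}, after rescaling $\eps$.

\medskip\noindent{\bf Case 1: $\sigma\ge12\delta Y/\eps$.}
Lemma~\ref{lem:push} gives a plan with load $1+3\eps$. Its number of centers is at most
\[
k+N+2\delta Y-\eps\sigma/2\ \le\ k+3\delta Y-\eps\sigma/4\ \le\ k.
\]

\noindent{\bf Case 2: $\sigma<12\delta Y/\eps$.}
Now $N\le4\delta Y$. Put $\eta=\eps^2/16$ and $Z=Y/(1-\delta)\le(1+2\delta)Y$. Use $A_S$, and use each $A_K$ as in Lemma~\ref{lem:block}(c). Apply Lemma~\ref{lem:chain}(b) to each chain with $h_i=x_i$, $z_i=y_i/(1-\delta)$ and $\lambda=1$. The union of these plans has at most $k-Y+Z/(1+\eta)+2N$ centers. It satisfies the hypothesis of Lemma~\ref{lem:repair} with load $1+3\eps$, where $\theta_i=1$ on the discarded set $D$ of each block, and
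\[
\mu\ \le\ 2\eta^2Z+\frac{4\sigma}{\eps^2}\ \le\ 2\eta^2Z+\frac{48\,\delta Y}{\eps^3}.
\]
After the repair, the load is at most $(1+3\eps)/(1-\eps)+\eps\le1+7\eps$. We have $4\eta^2/\eps^2=\eta/4$ and $1/(1+\eta)\le1-3\eta/4$. So the number of centers is at most
\begin{align*}
k-Y+\frac{Z}{1+\eta}+2N+\frac{2\mu}{\eps^2}
&\ \le\ k-Y+\Big(1-\frac\eta2\Big)Z+8\delta Y+\frac{96\,\delta Y}{\eps^5}\\
&\ \le\ k+Y\Big(\frac{106\,\delta}{\eps^5}-\frac{\eps^2}{32}\Big)\ \le\ k,
\end{align*}
where the last step uses $\delta\le\eps^7/4000$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:center}]
Apply the second part of Claim~\ref{clm:plan} to the plans constructed in the proofs of Theorem~\ref{thm:main} and of Theorem~\ref{thm:count}, the latter with $s=\ceil{2/\eps}$.
\end{proof}

\section{Proof of Decomposition Theorem~\ref{thm:decomp}}\label{sec:decomp}

We grow descents as in Section~\ref{sec:count}, with a different stopping rule. Define the thresholds
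\[
s_p=M^{3(4M-p)}\qquad\text{for }0\le p\le4M.
\]
Then $s_0=s$, and $s_{p-1}=M^3s_p$ with $s_p\ge1$ for $1\le p\le4M$. A descent will stop when its chain has large mass, or when the chain has cut the current piece into much smaller ones.

\subsection{Algorithm Description}

Start with $U=F$ and $S=C_S=\emptyset$. While $U\ne\emptyset$, perform the following iteration.

Pick a component $T_0$. If $y(T_0^\circ)\le s$, remove $T_0$ as a block and end the iteration. Otherwise $y(T_0)>s_0$, and by (F3) we can start a descent in $T_0$. When the descent has $t$ clients, we maintain the invariant $y(T_{t-1})>s_{t-1}$ and proceed as follows.

\begin{enumerate}
\item {\bf (Long chain.)} If $y(R_t)\ge M$, remove the chain $R_t$ and end the iteration.
\item {\bf (Extend.)} Otherwise $t<4M$, because $Q_1,Q_3,\dots$ are disjoint and each has mass at least $1/2$. If some $R_t$-component in $T_{t-1}$ has mass more than $s_t$, extend the descent into it by Lemma~\ref{lem:descent} and return to step 1.
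\item {\bf (Large surplus.)} Otherwise, let $\calK$ be the family of $R_t$-components in $T_{t-1}$. Each has mass at most $s_t\le s$, and we apply Lemma~\ref{lem:block} to each. If $\sum_{K\in\calK}\sigma_K\ge4/\eps$, remove the chain $R_t$, then remove every $K\in\calK$ as a block with the plan just computed, and end the iteration.
\item {\bf (Settle.)} Otherwise, take the family $\calK'\subseteq\calK$ given by Lemma~\ref{lem:settle} below. Move $\bigcup_{K\in\calK'}K^\circ$ from $U$ into $S$, add its free neighbors to $C_S$, and add the plans $A_K$ for $K\in\calK'$ to $A_S$. Discard the descent, leave $R_t$ live, and end the iteration.
\end{enumerate}

\subsection{Algorithm Analysis}

The main point is that step 4 can always be carried out. A chain of small mass can interfere with only a bounded number of pieces, and in step 4 there are many more pieces than that. We select the ones to settle by a Hall-type argument, as in the expansion lemma used in kernelization~\cite{Tho10}.

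\begin{lemma}\label{lem:settle}
In step 4, we can find in polynomial time a nonempty family $\calK'\subseteq\calK$ with the following property. The set $S'=\bigcup_{K\in\calK'}K^\circ$ is nonempty, and the plans $A_K$ for $K\in\calK'$ together serve, with load $1+3\eps$, a demand that is at least $x_{S'}$ and is at least $1$ on every free neighbor of $S'$.
\end{lemma}
\begin{proof}
Write $R=R_t$. In step 4 we have $y(R)<M$ and $\sum_{K\in\calK}\sigma_K<4/\eps$.

Call $K\in\calK$ a \emph{candidate} if $K^\circ\ne\emptyset$ and $\sigma_K\le\eps$. We first count the candidates. By (F1), the family $\calK$ partitions $T_{t-1}\setminus R$, so its total mass exceeds $M^3s_t-M$. A set with $K^\circ=\emptyset$ has $\sigma_K=y(K)$, so these sets have total mass at most $4/\eps\le M$. At most $4/\eps^2\le M$ sets have $\sigma_K>\eps$, and their total mass is at most $Ms_t$. So the candidates have total mass more than $(M^3-3M)s_t$. Each has mass at most $s_t$, and hence there are more than $M^3-3M\ge2M^2/\eps$ of them.

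Next we bound the demand that the candidates may have to take over. Let $P$ be the set of free clients that are not $R$-fresh, and put
\[
e=x_R+\one_P.
\]
We have $\size{x_R}<M$, and $x_R$ exceeds $\delta$ on every client of $P$. Hence $\size{\one_P}\le M/\delta=M^2$ and $\size{e}<2M^2$.

For a family $\calK'$ of candidates, let $C(\calK')=\bigcup_{K\in\calK'}\Gamma(K^\circ)$. By a minimum cut computation, choose $\calK'$ maximizing
\[
\eps\,|\calK'|-\size{e|_{C(\calK')}}.
\]
The family of all candidates has positive value, so $\calK'$ is nonempty, and therefore so is $S'$. For $W\subseteq C(\calK')$, let $\calK_W$ consist of the sets $K\in\calK'$ for which $\Gamma(K^\circ)$ meets $W$. Deleting $\calK_W$ from $\calK'$ deletes all of $W$ from $C(\calK')$. By the choice of $\calK'$, it follows that $\size{e|_W}\le\eps|\calK_W|$. By Hall's theorem, we can write
\[
e|_{C(\calK')}=\sum_{K\in\calK'}e_K,
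\]
where each $e_K$ is a demand of size at most $\eps$ supported on $\Gamma(K^\circ)$.

Fix $K\in\calK'$. By Lemma~\ref{lem:block}(b), $A_K$ serves $x_K-r_K$ with load $1+\eps$, and $\size{r_K}\le\sigma_K\le\eps$. By Lemma~\ref{lem:block}(a), every client of $\Gamma(K^\circ)$ may be served by a primary center of $A_K$. So $A_K$ can also take $r_K|_{\Gamma(K^\circ)}$ and $e_K$, with load at most $1+3\eps$. Together, the plans therefore serve
\[
e|_{C(\calK')}+\sum_{K\in\calK'}x_K|_{\Gamma(K^\circ)}.
\]
This demand is at least $x_{S'}$. Finally, let $j$ be a free neighbor of $K^\circ$ for some $K\in\calK'$. If $j\in P$, then $e_j\ge1$. Otherwise $j$ is $R$-fresh, so all its neighbors lie in $K\cup R$, and $x_K+x_R$ equals $1$ at $j$. In both cases $j$ is fully served.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Every iteration removes at least one facility from $U$ and takes time $n^{O(s)}$. So the algorithm ends within the stated time. Unless a call to Lemma~\ref{lem:block} finds a violated constraint, it produces a partition of $F$ that satisfies (D1).

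All removals are legal. For the blocks of step 3, note that a client that is still free after the removal of $R_t$ has all its neighbors in one $R_t$-component, by (F2). So (D2) holds by Claim~\ref{clm:legal}. In step 4, each plan $A_K$ is located in $K^\circ$ and has at most $y(K^\circ)$ centers. Together with Lemma~\ref{lem:settle}, this gives (D3).

It remains to count the chains. A chain removed in step 1 has mass at least $M=1/\delta$, so there are at most $\delta Y$ of these. A chain removed in step 3 comes with its own blocks, whose total surplus is at least $4/\eps$, so there are at most $\eps\sigma/4$ of these. Hence $N\le\delta Y+\eps\sigma/4$.
\end{proof}

\section{Conclusion}

With $(1+\eps)$ slack in either the capacity or the number of centers, uniform soft capacities do not change the approximability of $k$-supplier: the best possible factor is still $3$. The same algorithms give radius $3\cdot\opt$ for $k$-center with hard capacities.

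The main open question is whether the slack can be removed. We use it to pay for rounding each chain separately, and we do not know how to merge the remainders of different chains within radius $3\cdot\opt$. A second question is whether a $(3,1+\eps)$-approximation exists for hard-capacitated $k$-supplier, for location-dependent capacities, or for the heterogeneous problem of~\cite{CKK17}. Both of our rounding lemmas rely on every center having the same capacity, and on being able to open several centers at or near one facility.

\end{document}
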